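\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[text={6.5in,9.25in},centering]{geometry}
\usepackage{paralist}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\drm}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cIb}{\mathcal{I}_{\rm b}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The minimal speed of traveling waves in the FKPP-Burgers system\\ for all viscosities and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the FKPP-Burgers model of a reacting fluid, which has a viscosity $\nu\ge0$ and a coupling constant $\rho>0$. For all values of the parameters we prove that the speeds of monotone traveling waves form a closed half-line $[c_*(\nu,\rho),\infty)$, and that $c_*$ is continuous and nondecreasing in both variables. There is exactly one transition from pulled to pushed waves, at a coupling $\rho_c(\nu)>0$, and $c_*-2$ grows quadratically past it. We show that $c_*/\rho^{1/3}$ converges as $\rho\to\infty$ and identify the limit. As $\nu\to\infty$, we show that $c_*\to2\sqrt{1+\rho}$ and $\nu^2\rho_c\to j_0^2$, where $j_0$ is the first zero of the Bessel function $J_0$. For $\nu=1/2$ we find the minimal speed in closed form. These results settle the conjectures of Bramburger and Henderson on the wave speed. The system has no comparison principle, and the main step is to determine the sign of the derivatives of the wave with respect to the parameters by using a log-concavity property of its profile.
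\end{abstract}

\section{Introduction}

Fronts of the Fisher-KPP (FKPP) equation~\cite{Fisher,KPP} in a prescribed flow are well understood, largely because of the comparison principle. That tool is lost when the reaction itself drives the flow, as it does in the reactive Boussinesq and Burgers--Boussinesq models~\cite{MalhamXin,CRRV}. It is then difficult even to show that there is a minimal wave speed, or that a stronger coupling gives a faster front.

Bramburger and Henderson~\cite{BH} introduced the following one-dimensional model in order to study such questions:
\be\label{PDE}
	\begin{split}
		T_t-T_{xx}+(uT)_x&=T(1-T),\\
		u_t-\nu u_{xx}+uu_x&=\rho T(1-T).
	\end{split}
\ee
The unknowns are a temperature $T$ and a velocity $u$. The constant $\nu\geq0$ is the viscosity, and $\rho>0$ measures the buoyancy. By a traveling wave with speed $c>0$ we mean a classical solution $(T(x-ct),U(x-ct))$ with $T\ge0$ and
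\be\label{Limits}
	(T,U)(-\infty)=(1,u_0),\qquad (T,U)(\infty)=(0,0).
\ee
Integrating the equations shows that $u_0=c+\rho\pm\sqrt{c^2+\rho^2}$. We call the wave a \emph{front} if the sign is negative, that is, if $u_0<c$. Every wave with $T\le1$ is a front, and in particular so is every monotone wave (see \S\ref{subsec:Shooting}).

In the inviscid case $\nu=0$, it is proved in~\cite[Theorems 2.1 and 2.2]{BH} that the speeds of fronts form a half-line. Its endpoint equals $2$ for $\rho\le1$ and is of order $\rho^{1/3}$ for large $\rho$. Holzer, Kearney, Molseed, Tuttle and Wigginton~\cite{HKMTW} later showed that this endpoint is asymptotic to $(3\rho/2)^{1/3}$. Much less is known in the viscous case $\nu>0$. By~\cite[Theorem 2.3]{BH}, monotone waves exist for $c\geq\overline c_*$ and do not exist for $c<\underline c_*$, where
\[
	\liminf_{\rho\to\infty}\rho^{-1/3}\underline c_*\ge1,\qquad \limsup_{\rho\to\infty}\rho^{-1/2}\overline c_*\le2 .
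\]
The two speeds are shown to agree only for $\nu<2$ and small $\rho$. The following questions were left open in~\cite{BH}. Is there a minimal speed for all $\nu$ and $\rho$? Is it continuous and monotone in the parameters? Is there a single transition from pulled to pushed waves, does it occur at a positive coupling for every $\nu$, and how does the speed branch there? Does the minimal speed divided by $\rho^{1/3}$ have a limit? The goal of this paper is to answer all of them.

When $\nu>0$, fronts are heteroclinic orbits of a three-dimensional ODE, and the orbits belonging to different speeds cannot be ordered by a planar crossing argument. We instead parametrize the orbit by the temperature flux and differentiate it with respect to $c$, $\rho$ and $\nu$. The resulting $2\times2$ linear system is cooperative where $T\le1/2$. Where $T>1/2$ it contains a negative feedback, and its homogeneous solutions can oscillate. We show that in this region the profile is log-concave, and that log-concavity supplies invariant rectangles for the particular forcing terms that arise. This determines the sign of all three derivatives.

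Section~\ref{sec:Results} states the results. Section~\ref{sec:MinSpeed} proves the existence and monotonicity of the minimal speed, Section~\ref{sec:Asymptotics} treats large $\rho$ and large $\nu$, and Section~\ref{sec:Transition} treats the transition. Section~\ref{sec:Discussion} lists what remains open.

\section{Main Results}\label{sec:Results}

\subsection*{The minimal speed}

Our first result covers the viscous and inviscid cases together.

\begin{thm}\label{thm:MinSpeed}
	For every $\nu\ge0$ and $\rho>0$ there is $c_*(\nu,\rho)\in[2,2\sqrt{1+\rho}\,]$ such that \eqref{PDE} has a front with speed $c$ if and only if $c\geq c_*(\nu,\rho)$. This front is unique up to translation, and $T$ and $U$ are strictly decreasing. The function $c_*$ is nondecreasing in $\nu$ and in $\rho$.
\end{thm}

We define the critical coupling by
\[
	\rho_c(\nu)=\sup\{\rho>0:\ c_*(\nu,\rho)=2\},
\]
with $\sup\emptyset=0$. It is nonincreasing in $\nu$ by Theorem~\ref{thm:MinSpeed}.

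\subsection*{Large coupling and large viscosity}

For $\nu>0$, the problem
\be\label{Profile}
	\nu\varphi'''+\varphi'\varphi''=e^{-\varphi}(1-e^{-\varphi}),\qquad (\varphi,\varphi',\varphi'')(-\infty)=0,\qquad \varphi>0,
\ee
has a unique solution up to translation, and $\kappa(\nu):=\varphi'(\infty)$ is positive and finite (see \S\ref{subsec:LargeRho}). We set $\kappa(0)=(3/2)^{1/3}$. Let $j_0\approx2.405$ be the first positive zero of $J_0$.

\begin{thm}\label{thm:Asymptotics}
	The minimal speed satisfies the following.
	\begin{compactenum}[(1)]
		\item For every $\nu\geq0$, $\displaystyle\lim_{\rho\to\infty}\rho^{-1/3}c_*(\nu,\rho)=\kappa(\nu)$. The function $\kappa$ is continuous and nondecreasing on $[0,\infty)$, $\kappa(1/2)=2^{1/3}$, and $\nu^{-1/6}\kappa(\nu)$ has a positive finite limit as $\nu\to\infty$.
		\item For every $\rho>0$, $\displaystyle\lim_{\nu\to\infty}c_*(\nu,\rho)=2\sqrt{1+\rho}$.
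		\item $\displaystyle\lim_{\nu\to\infty}\nu^2\rho_c(\nu)=j_0^2$. In particular, $\rho_c(\nu)>0$ for every $\nu\geq0$.
	\end{compactenum}
\end{thm}

The case $\nu=0$ of the limit in (1) is the theorem of~\cite{HKMTW}. For $\nu>0$, part (1) closes the gap between the exponents $1/3$ and $1/2$ in~\cite{BH}. Part (2) shows that $2\rho^{1/2}$ is nevertheless the correct size of the best upper bound that is uniform in $\nu$.

\subsection*{The transition from pulled to pushed waves}

It is convenient to write speeds $c\ge2$ as $c=k+1/k$ with $k\geq1$.

\begin{thm}\label{thm:Transition}
	There is a continuous function $R:[1,\infty)\times[0,\infty)\to(0,\infty)$ such that a front with speed $k+1/k$ exists if and only if $\rho\le R(k,\nu)$. It has the following properties.
	\begin{compactenum}[(1)]
		\item On $[1,\infty)\times(0,\infty)$, $R$ is real analytic with $\partial_kR>0$ and $\partial_\nu R<0$. The function $R(\cdot,0)$ is real analytic on $[1,\infty)$ with positive derivative.
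		\item We have $\rho_c(\nu)=R(1,\nu)$. The speed $c_*$ is continuous, it equals $2$ for $\rho\le\rho_c(\nu)$, and it is strictly increasing in both variables where $\rho>\rho_c(\nu)$. Moreover,
		\[
			c_*(\nu,\rho)-2\sim\bigg(\frac{\rho-\rho_c(\nu)}{\partial_kR(1,\nu)}\bigg)^2\qquad\text{as }\rho\downarrow\rho_c(\nu).
		\]
		\item As $\xi\to\infty$, the front with speed $k+1/k$ satisfies, for some $C>0$,
		\[
			T(\xi)\sim\begin{cases}
				Ce^{-k\xi}&\text{if }\rho=R(k,\nu),\\
				Ce^{-\xi/k}&\text{if }\rho<R(k,\nu)\text{ and }k>1,\\
				C\xi e^{-\xi}&\text{if }\rho<R(1,\nu)\text{ and }k=1.
			\end{cases}
		\]
		\item $R(k,1/2)=k+k^3/2$ and $R(k,0)<k+k^3$.
	\end{compactenum}
\end{thm}

Thus the slowest front is pulled for $\rho<\rho_c(\nu)$ and pushed for $\rho>\rho_c(\nu)$. For $\nu=1/2$ we obtain the complete answer
\[
	c_*(\tfrac12,\rho)=\begin{cases}2&\text{if }\rho\le3/2,\\ k+1/k,\ \text{ where }k^3+2k=2\rho,&\text{if }\rho\geq 3/2.\end{cases}
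\]
By monotonicity, this is an upper bound on $c_*$ for $\nu<1/2$ and a lower bound for $\nu>1/2$. We also find that $3/2<\rho_c(0)<2$, which improves the enclosure $[1,16/3]$ of~\cite{BH}. The value $2.5$ suggested there by time integration is therefore too large. The quadratic branching may explain why the threshold is hard to see in simulations.

\subsection*{Non-monotone waves}

Waves with $u_0>c$ are excluded in~\cite{BH} when $\nu=0$, and it is left open there whether they can be excluded when $\nu>0$. They cannot, so the restriction to fronts is needed for the uniqueness and monotonicity of the profile in Theorem~\ref{thm:MinSpeed}.

\begin{prop}\label{prop:Other}
	Let $\nu>0$ and $c>2$. For all sufficiently small $\rho>0$ there is a traveling wave with speed $c$, with $u_0=c+\rho+\sqrt{c^2+\rho^2}$, and with $\max T>1$.
\end{prop}

\subsection*{Related work}

The reduction to the system \eqref{ODE} below, the monotonicity of its unstable manifold, and the use of barriers of the form $V\geq r_1T$ come from~\cite{BH}. We reprove the facts that we need. The characterization of pushed fronts through a strong stable manifold is classical for scalar equations~\cite{HadelerRothe}, and it is also the viewpoint of~\cite{HKMTW}. Avery, Holzer and Scheel~\cite{AHS} derived quadratic branching at pushed-to-pulled transitions for general systems under nondegeneracy assumptions. Here we prove the required transversality directly, for every $\nu$. The explicit profile that we use for $\nu=1/2$ is the known logistic wave of the scalar Burgers-FKPP equation $T_t+2kTT_x=T_{xx}+T(1-T)$; see~\cite{AHR}. What is particular to $\nu=1/2$ is that $u=kT$ then solves the second equation of \eqref{PDE} for a suitable $\rho$.

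\section{Proof of Theorem~\ref{thm:MinSpeed}}\label{sec:MinSpeed}

Dots denote derivatives in $\xi=x-ct$. Throughout the paper we write
\[
	s=1-T,\qquad f=sT,\qquad w=c-U,\qquad p=\dot s=-\dot T,\qquad q=\dot w .
\]
In this notation the traveling wave equations are
\be\label{pq}
	\dot p+wp=qT+f,\qquad \nu\dot q+wq=\rho f .
\ee
In \S\ref{subsec:Shooting} we reduce the problem to the vanishing of a single function $T_0$ of the parameters. We prove log-concavity in \S\ref{subsec:Concavity}, use it to sign the parameter derivatives in \S\ref{subsec:Variation}, and conclude in \S\ref{subsec:Conclusion}.

\subsection{Existence of traveling waves as a shooting problem}\label{subsec:Shooting}

Let $V=\dot T+wT$. By \eqref{pq}, $\dot V=-f$, and $\nu\dot w+w^2/2+\rho V$ is constant. Average over intervals of unit length and use \eqref{Limits}. This shows that $V(\infty)=0$, that $V(-\infty)=a:=c-u_0$, and that the constant equals both $c^2/2$ and $a^2/2+\rho a$. Hence
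\be\label{ODE}
	\dot T=V-wT,\qquad \nu\dot w=\tfrac12(c^2-w^2)-\rho V,\qquad \dot V=-f,
\ee
and
\be\label{ac}
	c^2=a^2+2\rho a,\qquad a=\int_\R f\,\drm\xi .
\ee
In particular $a>0$ if $T\le1$. From now until \S\ref{subsec:Other}, $a$ is the positive root of \eqref{ac}. In terms of $W=w-a$ and $Z=a-V$, the system becomes
\be\label{ODEback}
	\dot s=TW+Z-as,\qquad \nu\dot W=\rho Z-aW-\tfrac12W^2,\qquad \dot Z=f .
\ee
When $\nu=0$, the middle equation gives $w=\sqrt{c^2-2\rho V}$ and the system is planar. In that case, continuity and analyticity in the parameters always refer to $(c,\rho)$ only.

For $\nu>0$, the eigenvalues at the origin of \eqref{ODEback} solve $(\lambda^2+a\lambda-1)(\nu\lambda+a)=\rho$. Their sum is negative and their product is positive. So there is one eigenvalue $\lambda>0$, and the other two have negative real part. The eigenvector $\big(1,\rho/(\lambda(\nu\lambda+a)),1/\lambda\big)$ has positive entries. For $\nu=0$ the origin is a saddle with the same unstable direction. Near the origin, the unstable manifold is therefore a graph $(s,W)=(s(Z),W(Z))$ that is analytic in $Z$ and in the parameters.

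By \emph{the orbit} we mean the branch of this manifold on which $s>0$. Let $\xi_0\le\infty$ be the first zero of $V$ along the orbit. If $\xi_0=\infty$, we call $(c,\rho,\nu)$ \emph{admissible} and set $\cI=\R$ and $T_0=0$. Otherwise we set $\cI=(-\infty,\xi_0]$ and $T_0=T(\xi_0)$.

\begin{prop}\label{prop:Orbit}
	On $\cI$ we have $0<T<1$, $p>0$, $q>0$ and $a<w\le c$. A front exists if and only if the parameters are admissible, and it then coincides with the orbit. The function $T_0$ is continuous in the parameters, and it is analytic where it is positive.
\end{prop}

\begin{proof}
	Both $p$ and $q$ are positive near $-\infty$, and by \eqref{pq} they stay positive as long as $0<T<1$. If in addition $V\geq0$, then $w^2=c^2-2\rho V-2\nu q\le c^2$ and $\dot T\ge-cT$. So $T$ does not vanish on $\cI$, and the first claim follows.

	If $\xi_0=\infty$, the orbit is monotone and bounded. It converges to an equilibrium with $T<1$ and $w>0$, which must be $(T,w,V)=(0,c,0)$. Thus it is a front. If $\xi_0<\infty$, then $T$ and $V$ keep decreasing as long as $T>0$. Either $V$ does not tend to $0$, or $T$ reaches $0$ with $\dot T=V<0$. In neither case is the orbit a front.

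	On the other branch of the unstable manifold, $f$, $p$ and $q$ are negative near $-\infty$, and \eqref{pq} keeps them negative. (If $\nu=0$, the identity $wq=\rho f$ prevents $w$ from vanishing.) So $T$ increases, and this branch is not a front.

	If $\xi_0<\infty$, then $V$ crosses zero transversally, so $T_0$ is analytic nearby. If $\xi_0=\infty$, the orbit has points with $V>0$ and $T$ arbitrarily small. Orbits with nearby parameters pass close to such a point, so their $T_0$ is small.
\end{proof}

We often use the ratios $r=V/T$ and $\ell=p/T=w-r$. On $\cI$ they satisfy
\be\label{Riccati}
	\dot r=r(w-r)-s,\qquad 0\le r<w,\qquad r(-\infty)=a .
\ee

\begin{lem}\label{lem:r}
	The following hold.
	\begin{compactenum}[(1)]
		\item If $r(\xi_1)\geq r_1>0$ and $r_1(w(\xi_1)-r_1)\geq1$ for some $\xi_1\in\cI$, then the parameters are admissible. This is the case whenever $c\geq2\sqrt{1+\rho}$.
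		\item If the parameters are admissible, then $c\geq2$, the ratio $r$ converges to a root of $r(c-r)=1$, and $T$, $V$ and $U$ decay exponentially as $\xi\to\infty$.
	\end{compactenum}
\end{lem}

\begin{proof}
	Since $w$ increases and $s<1$, we have $\dot r>0$ wherever $r=r_1$ and $\xi\ge\xi_1$. So $r$, and hence $V$, never vanishes. If $c\geq2\sqrt{1+\rho}$, then $a\geq2$, and we may take $r_1=1$ and $\xi_1$ very negative.

	In (2), $r$ is bounded and $\dot r=r(c-r)-1+o(1)$. Therefore $r$ converges to a real root, and $c\geq2$. Then $-\dot T/T=w-r$ converges to the other root. The decay of $U$ follows from $\nu\dot U=-(c-U/2)U+\rho V$.
\end{proof}

\subsection{Log-concavity at the back of the wave}\label{subsec:Concavity}

Let $\cIb=\{\xi\in\cI:\ s\le1/2\}$, and define
\[
	\lambda_1=\frac{\dot s}{s},\qquad\lambda_2=\frac{\dot W}{W},\qquad\lambda_3=\frac{\dot Z}{Z},\qquad \mu=\frac{\dot f}{f}=\lambda_1-\ell=\frac{1-2s}{T}\,\lambda_1 .
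\]
The $\lambda_i$ are positive. We have $0\le\mu<\lambda_1$ on $\cIb$, and $\mu<0$ on the rest of $\cI$.

\begin{lem}\label{lem:Concave}
	Let $\nu>0$. On $\cIb$ we have $\dot\lambda_i<0$ for $i=1,2,3$. In particular, $\mu<\lambda_3$ on $\cIb$.
\end{lem}

\begin{proof}
	The last claim follows from $\dot\lambda_3=\lambda_3(\mu-\lambda_3)$. Set $m_i=-\dot\lambda_i$ and
	\[
		A=\frac{TW}{s},\quad B=\frac Zs,\quad D=\frac{\rho Z}{W},\qquad
		P=\lambda_1+\ell-\lambda_2,\quad Q=\lambda_1-\lambda_3,\quad X=\lambda_2-\lambda_3=\ell+Q-P .
	\]
	Then $\dot A=-AP$, $\dot B=-BQ$ and $\dot D=-DX$. By \eqref{ODEback},
	\be\label{lambdas}
		\lambda_1=A+B-a,\qquad\nu\lambda_2=D-a-W/2 .
	\ee
	It follows that
	\be\label{m}
		m_1=AP+BQ,\qquad\nu m_2=DX+q/2,\qquad m_3=\lambda_3(\ell-Q).
	\ee
	Since $\ell=\lambda_1s/T$, we also have $\dot\ell=-m_1s/T+\lambda_1p/T^2$. Differentiating \eqref{m} gives
	\be\label{mdot}
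		\begin{split}
			\dot m_1&=A(m_2-m_1)+B(m_3-m_1)+A\dot\ell-AP^2-BQ^2,\\
			\nu\dot m_2&=D(m_3-m_2)+\dot q/2-DX^2,\\
			\dot m_3&=\lambda_3(m_1-m_3+\dot\ell)-m_3^2/\lambda_3 .
		\end{split}
	\ee

	We first consider $\xi\to-\infty$. All of these quantities are analytic in $s$ at $s=0$. There $\lambda_i=\lambda$, the functions $A,B,D$ have positive values $A_0,B_0,D_0$, and $P,Q,X=\bigO(s)$. Write $m_i=\gamma_is+\bigO(s^2)$. The terms of order $s$ in \eqref{mdot} are
	\[
		\begin{split}
		\lambda\gamma_1&=A_0(\gamma_2-\gamma_1)+B_0(\gamma_3-\gamma_1)+A_0\lambda^2,\\
		\nu\lambda\gamma_2&=D_0(\gamma_3-\gamma_2)+A_0\lambda^2/2,\\
		\lambda\gamma_3&=\lambda(\gamma_1-\gamma_3)+\lambda^3 .
		\end{split}
	\]
	The equation for the smallest $\gamma_i$ shows that it is positive. So all $m_i$ are positive near $-\infty$.

	Suppose that there is a first point of $\cIb$ at which some $m_i$ vanishes. At this point $m_1,m_2,m_3\geq0$ and $\dot m_i\le0$. In each case we obtain a contradiction by showing that $\dot m_i>0$.

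	If $m_3=0$, then $\dot m_3=\lambda_3\big(m_1(1-s/T)+\lambda_1p/T^2\big)>0$, because $s\le T$.

	If $m_2=0$, then $DX=-q/2$ and $\dot q=\lambda_2q$. Since $D>W/2$ by \eqref{lambdas},
	\[
		\nu\dot m_2\geq\frac{\lambda_2q}{2}-\frac{q^2}{4D}=\frac{\lambda_2q}{2}\Big(1-\frac{W}{2D}\Big)>0 .
	\]

	If $m_1=0$, then $\dot\ell>0$ and $AP=-BQ$. It suffices to show that $Am_2+Bm_3$ is at least
	\[
		AP^2+BQ^2=AP(P-Q)=BQ(Q-P).
	\]
	If $Q\geq0\geq P$, then $X>Q-P\geq0$ and $D/\nu>\lambda_2=\lambda_1+\ell-P>-P$. Hence $m_2\geq DX/\nu\ge P(P-Q)$. If $Q<0<P$, then $P<\lambda_1+\ell$ because $\lambda_2>0$. Hence
	\[
		m_3=(\lambda_1-Q)(\ell-Q)\geq-Q(\lambda_1+\ell-Q)\geq Q(Q-P).
	\]
	This completes the proof.
\end{proof}

\subsection{Dependence on the parameters}\label{subsec:Variation}

Define
\[
	L_1Y=\dot Y+(w+\mu)Y,\qquad L_2Y=\nu\dot Y+wY,\qquad b=\nu\mu q/p .
\]
The zeroth order coefficients of $L_1$ and $L_2$ are at least $a$ near $-\infty$. Variation of constants therefore gives the following \emph{positivity principle}: if $Y$ is bounded near $-\infty$ and $L_iY\geq0$ on $(-\infty,\xi_1)$, then $Y\geq0$ on $(-\infty,\xi_1]$, and $Y>0$ there if $L_iY>0$.

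Let $\nu>0$. Regard $s$ and $W$ as functions of $Z$ and of $(a,\rho,\nu)$, so that
\[
	f\,\partial_Zs=TW+Z-as,\qquad\nu f\,\partial_ZW=\rho Z-aW-W^2/2 .
\]
Let $\sigma$ and $E$ be the derivatives of $s$ and $W$, at fixed $Z$, in a direction $(\delta a,\delta\rho,\delta\nu)$. We view them as functions of $\xi$ along the orbit. They are bounded near $-\infty$. Since $f\partial_Z=\drm/\drm\xi$ and $(1-2s)/f=\mu/p$, they solve
\be\label{Lin}
	L_1\sigma=TE+h,\qquad L_2E=g-b\sigma,
\ee
with
\be\label{Forcing}
	h=-s\,\delta a,\qquad g=-W\,\delta a+Z\,\delta\rho-q\,\delta\nu .
\ee

\begin{lem}\label{lem:Rectangle}
	Let $\nu>0$, and let $\beta$ be a positive nondecreasing $C^1$ function on $\cIb$. Suppose that $g$ and $h$ are continuous and satisfy one of the following on $\cIb$:
	\begin{compactenum}[(i)]
		\item $h=0$ and $\beta\nu q\le g\le\beta(\nu q+wW)$;
		\item $g=0$ and $\beta TW\le h\le\beta(W+Z)$.
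	\end{compactenum}
	Then \eqref{Lin} has a unique solution that is bounded near $-\infty$, and $0\le\sigma\le\beta s$ on $\cIb$.
\end{lem}

\begin{proof}
	By \eqref{ODEback}, $p+ws=W+Z$. On $\cIb$ we also have $0\le\mu\le p/s$. Hence
	\be\label{Super}
		L_1(\beta s)\geq\beta(W+Z),\qquad L_2(\beta W)\geq\beta(\nu q+wW),\qquad0\le b\beta s\le\beta\nu q .
	\ee
	In case (i), consider the rectangle $0\le\sigma\le\beta s$, $0\le E\le\beta W$. At its points, \eqref{Lin} and \eqref{Super} give
	\[
		0\le L_1\sigma\le L_1(\beta s),\qquad0\le L_2E\le L_2(\beta W).
	\]
	In case (ii), consider the rectangle $0\le\sigma\le\beta s$, $-\beta W\le E\le0$. At its points,
	\[
		0\le L_1\sigma\le L_1(\beta s),\qquad L_2(-\beta W)\le L_2E\le0 .
	\]
	In both cases the flow points weakly inward on each side, so the rectangle is forward invariant.

	As $\xi\to-\infty$, the coefficient matrix of \eqref{Lin} converges to
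	\[
		\begin{bmatrix}-(a+\lambda)&1\\-b(-\infty)/\nu&-a/\nu\end{bmatrix},
	\]
	which has negative trace and positive determinant. So there is exactly one solution that is bounded near $-\infty$. It is the limit, as $\xi_1\to-\infty$, of the solutions with zero data at $\xi_1$. These solutions stay in the rectangle, and hence so does their limit.
\end{proof}

\begin{lem}\label{lem:BackSigns}
	Let $\nu>0$. On $\cIb$, the derivatives of $s$ at fixed $Z$ satisfy
	\[
		\partial_as\le0,\qquad\partial_\rho s\geq0,\qquad0\le-\partial_\nu s\le s/\nu .
	\]
\end{lem}

\begin{proof}
	We apply Lemma~\ref{lem:Rectangle} to each term of \eqref{Forcing}. For $(h,g)=(0,q)$, use (i) with $\beta=1/\nu$. For $(h,g)=(0,Z)$, use (i) with $\beta=1/\rho$, noting that $\rho Z=\nu q+aW+W^2/2$. For $(h,g)=(0,W)$, use (i) with $\beta=1/(\nu\lambda_2)$. For $(h,g)=(s,0)$, use (ii) with $\beta=s/(TW+Z)=1/(\lambda_1+a)$. The last two choices of $\beta$ are increasing by Lemma~\ref{lem:Concave}. The claims follow by linearity.
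\end{proof}

We now return to the original parameters and allow $\nu\geq0$. Regard $s$ and $w$ as functions of $V$ and of $(c,\rho,\nu)$. Let $\Sigma$ and $H$ be their derivatives, at fixed $V$, in a direction $(\delta c,\delta\rho,\delta\nu)$, where $\delta\nu=0$ if $\nu=0$. Differentiating \eqref{ODE} as above gives
\be\label{LinV}
	L_1\Sigma=TH,\qquad L_2H=G-b\Sigma,\qquad G:=c\,\delta c-V\delta\rho-q\,\delta\nu .
\ee
Since $Z=a-V$, the two sets of derivatives are related by
\be\label{Change}
	\Sigma=\sigma+\frac pf\,\delta a,\qquad H=E+\Big(1+\frac qf\Big)\delta a,\qquad(a+\rho)\,\delta a=c\,\delta c-a\,\delta\rho .
\ee
In particular, $\Sigma$ and $H$ are bounded near $-\infty$. The next statement is the key estimate of the paper.

\begin{prop}\label{prop:Key}
	If $\delta c\geq0$, $\delta\rho\le0$ and $\delta\nu\le0$, and not all three vanish, then $\Sigma>0$ and $H\geq0$ on $\cI$.
\end{prop}

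\begin{proof}
	If $\nu=0$, then $H=G/w$ is positive where $V>0$, and the positivity principle gives $\Sigma>0$.

	Let $\nu>0$. By linearity it is enough to treat the three coordinate directions. We first show that $H>0$ on $\cIb$. By \eqref{pq}, the bounded function $\chi=q/f$ satisfies
	\[
		L_2\chi=\rho-\nu\mu\chi .
	\]
	In the first two cases below, Lemma~\ref{lem:BackSigns} gives $\sigma\le0$. By \eqref{Change}, we then have $b\Sigma\le\nu\mu\chi\,\delta a$ on $\cIb$.

	{\bf Case one: $\delta c=1$.} Here $G=(a+\rho)\delta a$ with $\delta a>0$. Thus $L_2(H-\chi\,\delta a)\geq a\,\delta a>0$, and so $H>0$.

	{\bf Case two: $\delta\rho=-1$.} Here $G=V$ and $\delta a=a/(a+\rho)<a/\rho$. Since $L_2(V\chi)=\rho V-\nu q-\nu\mu\chi V$, we find
	\[
		L_2\Big(H-\frac{V\chi}{\rho}\Big)\geq\frac{\nu q}{\rho}-\frac{\nu\mu\chi}{\rho}(a-V)=\frac{\nu q}{\rho}\Big(1-\frac{\mu}{\lambda_3}\Big)>0
	\]
	by Lemma~\ref{lem:Concave}. So $H>V\chi/\rho\ge0$.

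	{\bf Case three: $\delta\nu=-1$.} Here $G=q$, and $\Sigma=\sigma\le s/\nu$ by Lemma~\ref{lem:BackSigns}. Thus $L_2H\geq q(1-\mu/\lambda_1)>0$, and so $H>0$.

	In each case $L_1\Sigma=TH>0$, so $\Sigma>0$ on $\cIb$ as well. On the rest of $\cI$ we have $b<0$ and $G\geq0$. There \eqref{LinV} is a cooperative system with nonnegative forcing, and $\Sigma$ and $H$ remain positive.
\end{proof}

\subsection{The minimum wave speed}\label{subsec:Conclusion}

We need one elementary comparison in order to connect $\nu=0$ with $\nu>0$.

\begin{lem}\label{lem:Compare}
	Consider two orbits $(T_i(V),w_i(V))$, $0<V<a_i$, $i=1,2$, with $a_1\le a_2$. If $w_1\le w_2$ on an interval $(V_1,a_1)$, then $T_2\le T_1$ on that interval.
\end{lem}

\begin{proof}
	By \eqref{ODE}, $\partial_V(s^2/2)=V/T-w$. So $s_2^2-s_1^2$ is nonnegative at $V=a_1$ and is strictly decreasing in $V$ wherever it is negative. It therefore cannot be negative at any $V\in(V_1,a_1)$.
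\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MinSpeed}]
	Move the parameters along a segment on which $c$ increases, or $\rho$ decreases, or $\nu$ decreases and stays positive. Where $T_0>0$, its derivative along the segment is $-\Sigma(\xi_0)$, which is negative by Proposition~\ref{prop:Key}. Since $T_0$ is continuous and nonnegative, it cannot become positive once it vanishes. So each of these moves preserves admissibility.

	For $\nu>0$ we have $w\le\sqrt{c^2-2\rho V}$, and the right hand side is the inviscid profile. By Lemma~\ref{lem:Compare}, admissibility of $(c,\rho,\nu)$ implies that of $(c,\rho,0)$.

	The set of admissible speeds is closed because $T_0$ is continuous. By Lemma~\ref{lem:r}, it lies in $[2,\infty)$ and contains $2\sqrt{1+\rho}$. Together with Proposition~\ref{prop:Orbit}, this proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:Asymptotics}}\label{sec:Asymptotics}

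\subsection{Large $\rho$ parameter regime}\label{subsec:LargeRho}

Fix $\nu>0$. Set $\eps=\rho^{-2/3}$ and
\[
	\xi=\rho^{-1/3}y,\qquad W=\rho^{1/3}\hat W,\qquad Z=\rho^{-1/3}\hat Z,\qquad a=\rho^{-1/3}\hat a .
\]
With primes denoting derivatives in $y$, \eqref{ODEback} and \eqref{ac} become
\be\label{Scaled}
	s'=T\hat W+\eps(\hat Z-\hat as),\qquad\nu\hat W'=\hat Z-\eps\hat a\hat W-\tfrac12\hat W^2,\qquad\hat Z'=f,
\ee
and
\be\label{ScaledSpeed}
	\rho^{-2/3}c^2=2\hat a+\eps^2\hat a^2 .
\ee
At $\eps=0$, system \eqref{Scaled} does not involve $\hat a$, and the substitution $T=e^{-\varphi}$, $\hat W=\varphi'$ turns it into the equation in \eqref{Profile}. Its origin is hyperbolic, with eigenvalues given by $\nu\lambda^3=1$. This gives the uniqueness in \eqref{Profile}. It also shows that the orbit, normalized by $s(0)=1/2$, depends continuously on $\nu$ and $\eps$, up to and including $\eps=0$.

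On the orbit with $\eps=0$, the function $\hat q=\hat W'$ solves $\nu\hat q'+\hat W\hat q=f$, and $T'=-\hat WT$. So $\hat q>0$, $\hat W^2<2\hat Z$, and $T$ is positive and decays exponentially. Since $f\le T$ and $\hat W$ increases, the limit $\hat Z_\infty=\hat Z(\infty)$ satisfies
\be\label{Tail}
	\hat Z(y)<\hat Z_\infty\le\hat Z(y)+T(y)/\hat W(y).
\ee
Consequently $\hat W$ increases to $\kappa(\nu)=(2\hat Z_\infty)^{1/2}$, and $\hat q\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:Asymptotics}(1)]
	Fix $\hat a>0$ and let $\eps\to0$. If $\hat a<\hat Z_\infty$, then $\hat Z$ exceeds $\hat a$ at some finite $y$ on the limiting orbit. The same holds for small $\eps$, so the parameters are not admissible.

	If $\hat a>\hat Z_\infty$, then $\hat r=(\hat a-\hat Z)/T$ tends to infinity on the limiting orbit. Choose $y_1$ with $\hat r\hat W>1$ at $y_1$. For small $\eps$ we have $V>0$ up to $y_1$, and at $y_1$
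	\[
		r(w-r)=\hat r(\hat W+\eps\hat a-\eps\hat r)>1 .
	\]
	The parameters are then admissible by Lemma~\ref{lem:r}(1). In view of \eqref{ScaledSpeed} and Theorem~\ref{thm:MinSpeed}, we conclude that $\rho^{-1/3}c_*\to\kappa(\nu)$ for every $\nu>0$.

	The function $\kappa$ is nondecreasing on $(0,\infty)$ by Theorem~\ref{thm:MinSpeed}. It is continuous there by \eqref{Tail}, since the two bounds are continuous in $\nu$ and their difference tends to $0$ as $y\to\infty$. For $\nu=1/2$ and $k=2^{1/3}$, the limiting orbit is $T=(1+e^{ky})^{-1}$, $\hat W=ks$, $\hat Z=k^2s/2$. So $\kappa(1/2)=2^{1/3}$.

	To treat large $\nu$, rescale $y$ and $\hat Z$ by $\nu^{1/3}$, and $\hat W$ by $\nu^{-1/3}$. The limiting system becomes
	\[
		s'=T\tilde W,\qquad\tilde W'=\tilde Z-\tilde W^2/(2\nu),\qquad\tilde Z'=f,
	\]
	and $\kappa^2=2\nu^{1/3}\tilde Z(\infty)$. The origin is hyperbolic and \eqref{Tail} holds also at $1/\nu=0$. Therefore $\tilde Z(\infty)$ has a positive finite limit as $\nu\to\infty$.

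	To treat small $\nu$, multiply $\nu\hat q'+\hat W\hat q=f$ by $\hat W$ and by $\hat q$, and integrate. Since $f\hat W=ss'$, we obtain
	\[
		\frac{\kappa^3}{3}-\frac12=\nu\int\hat q^2\,\drm y,\qquad\int\hat W\hat q^2\,\drm y=\int f\hat q\,\drm y\le\frac\kappa4 .
	\]
	We split the integral of $\hat q^2$ at $\hat W=\sqrt\nu$, and use $\nu\hat q\le\hat Z\le\kappa^2/2$ on the first part. This gives
	\[
		0\le\frac{\kappa^3}3-\frac12\le\sqrt\nu\,\Big(\frac{\kappa^2}2+\frac\kappa4\Big).
	\]
	As $\kappa\le2^{1/3}$ for $\nu\le1/2$, it follows that $\kappa(\nu)\to(3/2)^{1/3}$ as $\nu\to0$.

	Finally, $\liminf\rho^{-1/3}c_*(0,\rho)\ge(3/2)^{1/3}$ by~\cite[Theorem 2.2]{BH}, and $c_*(0,\rho)\le c_*(\nu,\rho)$ for all $\nu>0$. This recovers the result of~\cite{HKMTW} for $\nu=0$.
\end{proof}

\subsection{Large $\nu$ parameter regime}\label{subsec:LargeNu}

\begin{lem}\label{lem:Bounds}
	Let $\nu>0$. Suppose that $s$ reaches $1/2$ on $\cI$, and translate so that $s(0)=1/2$. Then $W(0)\le4\rho a^2/\nu$, and $V\le ae^{-\xi/(2c)}$ on $\cI\cap[0,\infty)$. If the parameters are admissible, then
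	\[
		T(\xi)/c\le\int_\xi^\infty T\le2V(\xi)\qquad\text{for }\xi\geq0 .
	\]
\end{lem}

\begin{proof}
	For $\xi\le0$, Lemma~\ref{lem:Concave} gives $\lambda_3\geq\lambda_3(0)\geq1/(4a)$. So $\int_{-\infty}^0Z\le4a^2$, and the first bound follows from $\nu\dot W\le\rho Z$. For $\xi\geq0$ we have $s\geq1/2$ and $V\le cT$, so that $\dot V=-sT\le-V/(2c)$. The last claim follows from $\dot T\geq-cT$ and $V(\xi)=\int_\xi^\infty sT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Asymptotics}(2)]
	Fix $0<a<a_1<2$ and let $c=\sqrt{a^2+2\rho a}$. It is enough to show that $c$ is not admissible for large $\nu$. Suppose that it is, and fix $L>0$. By Lemma~\ref{lem:Bounds} and the bound $\dot w\le\rho a/\nu$, we have $w\le a_1$ on $[0,L]$ when $\nu$ is large. Then \eqref{Riccati} gives $\dot r\le a_1^2/4-1+T$ on $[0,L]$, so that
	\[
		r(L)\le c-(1-a_1^2/4)L+2a .
	\]
	This is negative if $L$ was chosen large enough, which is a contradiction.
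\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Asymptotics}(3)]
	Let $c=2$ and $\rho=\gamma/\nu^2$, with $\gamma>0$ fixed and $\nu$ large. By \eqref{ac}, $u_0=2\rho a/(2+a)$. So $0\le U<u_0<\rho$ on $\cI$, and $u_0/\rho\to1$. With $d=r-1$, we have
	\be\label{dEq}
		\dot d=-d^2-(1+d)U+T,\qquad\nu\dot U=-(2-U/2)U+\rho V .
	\ee

	{\bf Case one: $\gamma<j_0^2$.} We show that the parameters are admissible. On $\cIb$ we have $\dot d\geq-d^2-2\rho+1/2$, and $d(-\infty)=1-u_0$. So $d>1/2$ on $\cIb$ once $\rho<1/8$. In particular $s$ reaches $1/2$, and we normalize as in Lemma~\ref{lem:Bounds}.

	Choose $\theta\in(0,1)$ and $\gamma<\gamma_1<\gamma_2<\theta^2j_0^2$. For large $\nu$ and $0\le\xi<\xi_0$, we have $\nu\dot U\le-2\theta U+2\rho e^{-\xi/4}$, and therefore
	\[
		U\le\rho\,(1+16/\nu)\,e^{-2\theta\xi/\nu}\le\gamma_1\nu^{-2}e^{-2\theta\xi/\nu}.
	\]
	The function $\psi(y)=J_0(\theta^{-1}\sqrt{\gamma_2}\,e^{-\theta y})$ is positive and increasing on $[0,\infty)$, and it solves $\psi''=-\gamma_2e^{-2\theta y}\psi$. So $\underline d(\xi)=\nu^{-1}(\psi'/\psi)(\xi/\nu)$ satisfies
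	\[
		0<\underline d\le C/\nu,\qquad\dot{\underline d}=-\underline d^2-\gamma_2\nu^{-2}e^{-2\theta\xi/\nu},
	\]
	with $C$ independent of $\nu$. For large $\nu$ we have $d(0)>\underline d(0)$ and $(1+C/\nu)\gamma_1<\gamma_2$. By \eqref{dEq}, $\dot d>\dot{\underline d}$ at any point of contact. Thus $d>\underline d>0$ on $[0,\xi_0)$, and so $\xi_0=\infty$.

	{\bf Case two: $\gamma>j_0^2$.} Suppose that the parameters are admissible. By Lemma~\ref{lem:Bounds} and \eqref{dEq}, for $\xi\geq0$,
	\[
		T\le8e^{-\xi/4},\qquad U\geq U(0)e^{-2\xi/\nu},\qquad U(0)=u_0-W(0)=\rho(1-o(1)).
	\]
	The function $\omega=d+U/2$ satisfies
	\[
		\dot\omega=-\omega^2-U+U^2/4+T+\dot U/2\le-\omega^2-(1-\rho/4)U+T .
	\]
	Choose $\gamma_1\in(j_0^2,\gamma)$, and define $y_1>0$ by $\sqrt{\gamma_1}\,e^{-y_1}=j_0$. For large $\nu$, the function $\eta(y)=\nu\omega(\nu y)$ then satisfies
	\[
		\eta'<-\eta^2-\gamma_1e^{-2y}\qquad\text{on }[y_1,\infty).
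	\]
	In particular $\eta\geq0$, since otherwise $\eta$ would blow up. Let $\psi(y)=J_0(\sqrt{\gamma_1}\,e^{-y})$, which vanishes at $y_1$ and is positive afterwards. For $y>y_1$,
	\[
		(\psi^2\eta-\psi\psi')'<-(\psi\eta-\psi')^2\le0 .
	\]
	So $\psi^2\eta-\psi\psi'$ decreases strictly from its value $0$ at $y_1$. This is impossible, because $\psi^2\eta\geq0$ and $\psi\psi'\to0$ as $y\to\infty$.

	The two cases and Theorem~\ref{thm:MinSpeed} give $\nu^2\rho_c(\nu)\to j_0^2$. Since $\rho_c$ is nonincreasing, it is positive everywhere.
\end{proof}

\section{Proof of Theorem~\ref{thm:Transition} and Proposition~\ref{prop:Other}}\label{sec:Transition}

Let $c=k+1/k$. By Theorems~\ref{thm:MinSpeed} and~\ref{thm:Asymptotics} and the continuity of $T_0$, the admissible couplings form an interval $(0,R(k,\nu)]$ with $0<R(k,\nu)<\infty$. We identify its endpoint as a transverse connection to a strong stable manifold.

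\subsection{The leading edge}

In the variables $(T,r,U)$, system \eqref{ODE} reads
\be\label{Edge}
	\dot T=-(c-U-r)T,\qquad\dot r=r(c-U-r)-1+T,\qquad\nu\dot U=-cU+\tfrac12U^2+\rho rT .
\ee
When $\nu=0$, we substitute $U=c-\sqrt{c^2-2\rho rT}$. In that case the variable $U$ and the eigenvalue $-c/\nu$ are to be omitted below.

For $k>1$, the equilibrium $(0,k,0)$ is a sink with eigenvalues $-1/k$, $1/k-k$ and $-c/\nu$. An orbit that converges to it does so exponentially, and therefore $T\sim Ce^{-\xi/k}$.

The equilibrium $(0,1/k,0)$ has eigenvalues $-k$ and $-c/\nu$, together with the eigenvalue $k-1/k$ along the invariant $r$-axis. Fix base parameters with $k=k_0\geq1$. For all nearby parameters, including those with $k<1$ if $k_0=1$, there is a gap between the first two eigenvalues and the third. The local strong stable manifold is thus a graph $r=\Gamma(T,U)$ with $\Gamma(0,0)=1/k$. It is analytic in $(T,U)$ and in the parameters, and orbits on it converge exponentially. The derivative of $N=r-\Gamma(T,U)$ vanishes where $N=0$. Evaluating on the $r$-axis, we find
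\be\label{NEq}
	\dot N=N\big(k-1/k-N+\bigO(|T|+|U|)\big)
\ee
in a small box around the equilibrium. We choose the box inside $\{r>0\}$, and so thin in $T$ and $U$ that the graph avoids its upper and lower faces in $r$.

Suppose that the base parameters are admissible and that $r\to1/k_0$. Choose $V_1>0$ such that the base orbit is in the interior of the box whenever $V\le V_1$. For nearby parameters, let $S$ be the value of $N$ at the point of the orbit where $V=V_1$. Then $S$ is analytic in the parameters. Since $T$ and $U$ decrease along the orbit, $N$ is defined from that point up to $\xi_0$, and it keeps the sign of $S$.

\begin{lem}\label{lem:Split}
	Parameters near the base with $k\geq1$ are admissible if and only if $S\geq0$. If $S=0$, then $T\sim Ce^{-k\xi}$. If $S>0$, then $T\sim Ce^{-\xi/k}$ for $k>1$, and $T\sim C\xi e^{-\xi}$ for $k=1$.
\end{lem}

\begin{proof}
	If $S\geq0$, then $r\geq\Gamma>0$, so the parameters are admissible. Suppose that $S<0$ and the parameters are admissible. Then $\limsup r\le1/k$, so $r\to1/k$ by Lemma~\ref{lem:r}(2), and $N\to0$. However, \eqref{NEq} gives $\dot N/N\geq-C(T+U)$, and the right hand side is integrable. This is a contradiction.

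	If $S=0$, then $c-U-r\to k$ exponentially, which gives the stated decay. If $S>0$ and $k>1$, then \eqref{NEq} rules out $N\to0$, and so $r\to k$. If $S>0$ and $k=1$, then
	\[
		\frac{\drm}{\drm\xi}\frac1N=1+\bigO(T+U)\frac1N .
	\]
	Since $T+U$ decays exponentially, $1/N=\xi+\bigO(1)$. Hence $-\dot T/T=1-1/\xi+\bigO(\xi^{-2})$, and $T\sim C\xi e^{-\xi}$.
\end{proof}

\begin{lem}\label{lem:Transverse}
	If $S=0$ at the base parameters, then $\partial_kS>0$ and $\partial_\rho S<0$ there. If $\nu>0$, then also $\partial_\nu S<0$.
\end{lem}

\begin{proof}
	Consider a nonzero direction with $\delta k\geq0$, $\delta\rho\le0$ and $\delta\nu\le0$. Then $\delta c=(1-k^{-2})\delta k\geq0$. We claim that $\delta S\neq0$.

	Suppose that $\delta S=0$. By \eqref{NEq}, and because $N\equiv0$ on the base orbit, the derivative $\delta N$ at fixed $V$ solves a homogeneous linear equation. So $\delta N\equiv0$ for $V\le V_1$. At fixed $V$ we have $\delta T=-\Sigma$, $\delta r=r\Sigma/T$ and $\delta U=\delta c-H$. Therefore
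	\be\label{Tangent}
		\Big(\frac rT+\Gamma_T\Big)\Sigma=\delta\Gamma+\Gamma_U(\delta c-H),
	\ee
	where $\delta\Gamma$ is the derivative of $\Gamma$ at fixed $(T,U)$. If $\nu=0$, the last term is absent. If $\nu>0$, then \eqref{Tangent} gives $|\Sigma|\le CT(1+|H|)$ for large $\xi$, while $|b|\le Cq/T$ and $q\to0$. So \eqref{LinV} takes the form $\nu\dot H+(c+o(1))H=c\,\delta c+o(1)$, and $H\to\delta c$. In both cases we conclude from \eqref{Tangent} that
	\be\label{TangentLimit}
		\lim_{\xi\to\infty}\frac{r\Sigma}{T}=\delta\Gamma(0,0)=-\frac{\delta k}{k^2}\le0 .
	\ee

	If $(\delta c,\delta\rho,\delta\nu)=0$, then $\Sigma\equiv0$ and $\delta k>0$, which contradicts \eqref{TangentLimit}. Otherwise Proposition~\ref{prop:Key} gives $\Sigma>0$ and $H\geq0$, and \eqref{LinV} gives
	\[
		\frac{\drm}{\drm\xi}\frac\Sigma T=H-(r+\mu)\frac\Sigma T\geq-(r+\mu)\frac\Sigma T .
	\]
	Here $r+\mu$ converges exponentially to $1/k-k\le0$. So $\liminf\Sigma/T>0$, which again contradicts \eqref{TangentLimit}. This proves the claim.

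	The set of directions under consideration is connected, so $\delta S$ has the same sign for all of them. Decreasing $\rho$ preserves admissibility, so this sign is positive by Lemma~\ref{lem:Split}.
\end{proof}

\subsection{The transition curve}

\begin{proof}[Proof of Theorem~\ref{thm:Transition}]
	{\bf Step one: decay and analyticity.} Let $\rho\le R(k,\nu)$. Suppose first that $k>1$ and $r\to k$. For $r_1\in(1/k,k)$ and large $\xi_1$, the hypotheses of Lemma~\ref{lem:r}(1) hold with strict inequalities. They persist when $\rho$ increases slightly, so $\rho<R(k,\nu)$. In this case $T\sim Ce^{-\xi/k}$.

	Otherwise $r\to1/k$, and $S\geq0$ is defined. By Lemmas~\ref{lem:Split} and~\ref{lem:Transverse}, $S>0$ implies $\rho<R(k,\nu)$, and $S=0$ implies $\rho=R(k,\nu)$. With Lemma~\ref{lem:Split}, this proves (3). It also shows that the graph of $R$ coincides locally with $\{S=0,\ k\geq1\}$. The implicit function theorem and Lemma~\ref{lem:Transverse} now give (1).

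	{\bf Step two: continuity at $\nu=0$.} Fix $k$ and $\rho<\rho'=R(k,0)$. We show that $(c,\rho,\nu)$ is admissible for small $\nu$. Consider the inviscid front with parameters $(c,\rho')$. Let $a'<a$ be its value of $V(-\infty)$, and let $r_0\in(0,a']$ be the infimum of $r$ along it.

	If $(c,\rho,\nu)$ is not admissible, its orbit has a first point $\xi_1$ at which $r=r_0/2$. On $(-\infty,\xi_1]$ we have $f\le T\le2V/r_0$. Set $K=4\rho/(ar_0)$. For $\nu\le ar_0/4$,
	\[
		L_2(KV)=K(wV-\nu f)\geq KaV/2\geq\rho f=L_2q .
	\]
	So $q\le KV$ on $(-\infty,\xi_1]$ by the positivity principle. If also $\nu K\le\rho'-\rho$, then on this interval
	\[
		w^2=c^2-2\rho V-2\nu q\geq c^2-2\rho'V .
	\]
	Since $V(\xi_1)<a'$, Lemma~\ref{lem:Compare} applies and gives $r(\xi_1)\geq r_0$, a contradiction. Hence $R(k,\nu)\to R(k,0)$ as $\nu\to0$. Being monotone and continuous in each variable separately, $R$ is jointly continuous.

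	{\bf Step three: the minimal speed.} We have $R(k,\nu)\to\infty$ as $k\to\infty$, because $c_*$ is finite. So for $\rho\geq R(1,\nu)$, the minimal speed is $k+1/k$, where $k$ is the unique solution of $R(k,\nu)=\rho$. All of (2) now follows from (1), the continuity of $R$, and the identity $k+1/k-2=(k-1)^2/k$.

	{\bf Step four: explicit values.} Let $\nu=1/2$ and $\rho=k+k^3/2$, and set
	\[
		T=\frac1{1+e^{k\xi}},\qquad U=kT,\qquad V=T/k .
	\]
	Then $\dot T=-kf$ and $w=1/k+ks$, so the first and third equations of \eqref{ODE} hold. Both sides of the second equal $k^2f/2$. This is a front with $T\sim e^{-k\xi}$, so $\rho=R(k,1/2)$ by (3).

	Now let $\nu=0$ and $\rho=k+k^3=ck^2$, and suppose that these parameters are admissible. We have $w=\sqrt{c^2-2\rho V}\le c-k^2V$. By \eqref{Riccati}, the function $z=1/k-r$ satisfies, as long as it is positive,
	\[
		\dot z\geq z(k-r)-T(1-k^2r^2)\geq-2kTz .
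	\]
	By \eqref{ac}, $a<1/k$, so $z$ is positive near $-\infty$. Since $T$ is integrable at $+\infty$, it follows that $\liminf z>0$. This contradicts Lemma~\ref{lem:r}(2). So $R(k,0)<k+k^3$.
\end{proof}

\subsection{Waves from the other equilibrium}\label{subsec:Other}

\begin{proof}[Proof of Proposition~\ref{prop:Other}]
	Write $c=k+1/k$ with $k>1$. We first take $\rho=0$, in which case $w=c\tanh(c\xi/(2\nu))$ solves the second equation of \eqref{ODE}. The temperature must satisfy
	\be\label{Forced}
		\ddot T+w\dot T+(1+\dot w)T-T^2=0 .
	\ee
	Fix $0<\alpha<\min\{1/k,\,c/\nu,\,k-1/k\}$, and let $\Phi_\pm=e^{-\xi/k}(1\pm Ke^{-\alpha\xi})$ and $M=1+\max\dot w$. We have $c-w=\bigO(e^{-c\xi/\nu})$ and $\dot w=\bigO(e^{-c\xi/\nu})$. Also, $\lambda^2-c\lambda+1<0$ at $\lambda=1/k+\alpha$. For large $K$, it follows that $\min\{M,\Phi_+\}$ is a supersolution of \eqref{Forced}. Likewise, $\Phi_-$ is a subsolution to the right of its maximum, and it remains one when continued to the left by its maximum value, which is less than $1$.

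	Let $T$ be a solution of \eqref{Forced} between these two functions. Then $T\sim e^{-\xi/k}$ as $\xi\to\infty$, and by \eqref{Forced} also $\dot T/T\to-1/k$. So $(T,r,U)\to(0,k,0)$. Any limit of translates of $T$ towards $-\infty$ solves $\ddot T-c\dot T+T(1-T)=0$ on $\R$ and lies between two positive constants. By the maximum principle it equals $1$. Thus $(T,w,V)$ lies on the unstable manifold of the equilibrium $(1,-c,-c)$ of \eqref{ODE}.

	This equilibrium is hyperbolic, since its eigenvalues are $c/\nu$ and the roots of $\lambda^2-c\lambda-1$. For small $\rho>0$ it continues to $(1,a_-,a_-)$, where $a_-=-\rho-\sqrt{c^2+\rho^2}$. The unstable manifold varies continuously with $\rho$. It therefore contains an orbit that follows the one just constructed, with $T>0$, into the basin of the sink $(0,k,0)$ of \eqref{Edge}. The plane $T=0$ is invariant for \eqref{Edge}, so $T$ stays positive. This is the desired wave. Since $\int f\,\drm\xi=a_-<0$, we have $\max T>1$.
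\end{proof}

\section{Discussion}\label{sec:Discussion}

The fronts of \eqref{PDE} are described, for all parameters, by one function $R(k,\nu)$, which increases with the speed and decreases with the viscosity. Viscosity thus speeds up pushed fronts and lowers the coupling at which fronts become pushed, although this coupling never reaches zero. The exponents $1/3$ and $1/2$ of~\cite{BH} both occur: the first when $\rho\to\infty$ at fixed viscosity, and the second when $\nu\to\infty$ is taken first.

Several questions remain. Our results concern traveling waves only. We have not shown that the slowest front is stable, or that it is selected by the Cauchy problem. We do not know whether the non-monotone waves of Proposition~\ref{prop:Other} exist for large $\rho$, or whether such waves can be slower than $c_*$. We have a closed formula for $R(\cdot,\nu)$ only when $\nu=1/2$. Finally, the proof of Lemma~\ref{lem:Concave} uses the logistic form of the reaction, and it would be interesting to know for which other nonlinearities Proposition~\ref{prop:Key} holds.

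\begin{thebibliography}{99}

\bibitem{AHR}
J.~An, C.~Henderson, and L.~Ryzhik, \emph{Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation}, J. Eur. Math. Soc., 27 (2025), pp.~2073--2154.

\bibitem{AHS}
M.~Avery, M.~Holzer, and A.~Scheel, \emph{Pushed-to-pulled front transitions: continuation, speed scalings, and hidden monotonicity}, arXiv:2206.09989.

\bibitem{BH}
J.~J. Bramburger and C.~Henderson, \emph{The speed of traveling waves in a FKPP-Burgers system}, Arch. Ration. Mech. Anal., 241 (2021), pp.~643--681; arXiv:2009.13584.

\bibitem{CRRV}
P.~Constantin, J.-M. Roquejoffre, L.~Ryzhik, and N.~Vladimirova, \emph{Propagation and quenching in a reactive Burgers--Boussinesq system}, Nonlinearity, 21 (2008), pp.~221--271.

\bibitem{Fisher}
R.~A. Fisher, \emph{The wave of advance of advantageous genes}, Ann. Eugenics, 7 (1937), pp.~355--369.

\bibitem{HadelerRothe}
K.~P. Hadeler and F.~Rothe, \emph{Travelling fronts in nonlinear diffusion equations}, J. Math. Biol., 2 (1975), pp.~251--263.

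\bibitem{HKMTW}
M.~Holzer, M.~Kearney, S.~Molseed, K.~Tuttle, and D.~Wigginton, \emph{Pushed fronts in a Fisher-KPP-Burgers system using geometric desingularization}, arXiv:2212.06724.

\bibitem{KPP}
A.~Kolmogorov, I.~Petrovskii, and N.~Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. Moscou, S\'er. Internat. A, 1 (1937), pp.~1--25.

\bibitem{MalhamXin}
S.~Malham and J.~Xin, \emph{Global solutions to a reactive Boussinesq system with front data on an infinite domain}, Comm. Math. Phys., 193 (1998), pp.~287--316.

\end{thebibliography}

\end{document}
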